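\documentclass[a4paper,10pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dimv}{\operatorname{\underline{dim}}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathcal R}

\title[Traces and Gabriel-Roiter submodules]{Traces and the Gabriel-Roiter submodules of simple homogeneous regular modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} Let $Q$ be an acyclic tame quiver with minimal radical vector $\delta$ and let $k$ be any field. A theorem of Bo Chen, completed by Sz\'ant\'o and Sz\"oll\H osi, says that the Gabriel-Roiter submodules of a simple homogeneous regular $kQ$-module of dimension $\delta$ have defect $-1$. We give a short proof which treats all types at once and needs neither Ringel-Hall polynomials nor a computer. We first express the relevant Gabriel-Roiter measures and inclusions through the Euler form, which shows that they are field independent. Over the complex numbers the theorem then follows from a dimension count and the linearity of the trace.

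{\bf Key words.} Tame hereditary algebra, Gabriel-Roiter measure, defect, reflection functor, Kronecker pair.

\medskip

{\bf 2020 Mathematics Subject Classification.} 16G20.

\section{\bf Introduction}

Throughout, $k$ is a field and $Q=(Q_0,Q_1)$ is a quiver without oriented cycles of type $\tilde A_n$, $\tilde D_n$, $\tilde E_6$, $\tilde E_7$ or $\tilde E_8$. By a module we mean a finite dimensional $k$-representation of $Q$. We write $\dimv M$ for the dimension vector of $M$ and $|M|$ for its length, and we put $|x|=\sum_i x_i$ for a vector $x$. The simple module at the vertex $i$ is $S(i)$, and $e_i=\dimv S(i)$.

The Euler form $\langle x,y\rangle=\sum_{i\in Q_0}x_iy_i-\sum_{\alpha:i\to j}x_iy_j$ satisfies
$$\langle\dimv X,\dimv Y\rangle=\dim_k\Hom(X,Y)-\dim_k\Ext^1(X,Y).$$
The quadratic form ${\bf q}(x)=\langle x,x\rangle$ is positive semi-definite. Its radical is generated by a positive vector $\delta$, at least one of whose coordinates is $1$. The defect is $\partial x=\langle\delta,x\rangle=-\langle x,\delta\rangle$, and $\partial M=\partial(\dimv M)$. Preprojective, regular and preinjective indecomposables have negative, zero and positive defect, respectively. Let $\Pi$ be the set of all $x\in\mathbb N^{Q_0}$ with ${\bf q}(x)=1$ and $\partial x<0$. Each $x\in\Pi$ is the dimension of a unique indecomposable $P(x,k)$, and these are all the preprojective indecomposables. We denote by $\R_k$ the class of simple homogeneous regular modules of dimension $\delta$. It is nonempty if $k$ has at least three elements.

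Finite sets of positive integers are ordered by putting $A<B$ when the least element of their symmetric difference lies in $B$. The Gabriel-Roiter (GR) measure of an indecomposable $Y$ is given recursively by
$$\mu(Y)=\nu(Y)\cup\{|Y|\},$$
where $\nu(Y)$ is the largest measure of a proper indecomposable submodule of $Y$, and $\nu(Y)=\emptyset$ if $Y$ is simple. A proper monomorphism $X\to Y$ of indecomposables is a GR inclusion if $\mu(X)=\nu(Y)$.

For Dynkin quivers, Ringel \cite{RiHall} showed that GR measures and inclusions do not depend on the field. For tame quivers, Chen \cite{ChenPAMS} showed that the GR submodules of a module in $\R_k$ have defect $-1$, provided that $k$ is algebraically closed and $Q$ is not of type $\tilde E_8$. Sz\'ant\'o and Sz\"oll\H osi \cite{SS} removed both restrictions. We reprove their main results, which are as follows.

\begin{thmA} Let $k,k'$ be fields and $x,y\in\Pi$.

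{\rm a)} We have $\mu(P(y,k))=\mu(P(y,k'))$. A GR inclusion $P(x,k)\to P(y,k)$ exists iff a GR inclusion $P(x,k')\to P(y,k')$ exists.

{\rm b)} For $R\in\R_k$ and $R'\in\R_{k'}$ we have $\mu(R)=\mu(R')$. A GR inclusion $P(x,k)\to R$ exists iff a GR inclusion $P(x,k')\to R'$ exists.
\end{thmA}

\begin{thmB} Let $k$ be any field, $R\in\R_k$ and $P\to R$ a GR inclusion. Then $\partial P=-1$. Moreover $(R/P,P)$ is a Kronecker pair: both modules are indecomposable without self-extensions,
$$\Hom(R/P,P)=\Hom(P,R/P)=\Ext^1(P,R/P)=0,$$
and $\dim_k\Ext^1(R/P,P)=2$.
\end{thmB}

The proof of Theorem A in \cite{SS} moves between fields with the help of Hubery's tame Ringel-Hall polynomials \cite{Hub}, tree modules and Euler characteristics of varieties of submodules. Theorem B is then obtained, following the method of \cite{RiHall}, by inspecting six Ringel-Hall polynomials found by computer. Families of tame Ringel-Hall polynomials have since been computed using weighted projective lines \cite{CDR}, but we know of no earlier proof of Theorem B in full that avoids such polynomials.

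Our proof has two parts. First, whether a preprojective indecomposable embeds in a \emph{direct sum of copies} of another one can be read off from the Euler form. This information already determines the GR measure, and Theorem A follows. Secondly, reflection functors reduce Theorem B over $\C$ to the case where $R/P$ is simple injective. Then $P$ and $R$ have a common restriction $M$ to the remaining vertices. If $\partial P\neq-1$, we find that $M$ is decomposable while $\End(M)$ is spanned by maps having a single eigenvalue. Taking traces gives a contradiction.

Besides textbook facts on tame quivers and Grassmannians, we quote only Gabriel's main property of the measure. The reduction by reflection functors is dual to the one in \cite[Section 6]{SS}, and other borrowed arguments are credited where they occur. What is new, as far as we know, is the recursion in Theorem \ref{recursion} and the proof of Proposition \ref{key}.

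\section{\bf Facts on tame quivers}

The following statements hold over every field (see \cite{DR}, \cite{ARS}, \cite{RiBook}).

\begin{lemma}\label{facts}
{\rm a)} If $M$ is indecomposable, then ${\bf q}(\dimv M)\leq1$. If also $\partial M\neq0$, then $M$ is determined by $\dimv M$, and $\End(M)=k$, $\Ext^1(M,M)=0$.

{\rm b)} Let $P$ be preprojective, $R$ regular and $I$ preinjective. Then $\Hom(I,P)$, $\Ext^1(P,I)$ and $\Ext^1(P,R)$ vanish, and all submodules of $P$ are preprojective.

{\rm c)} Let $Z$ be a preprojective indecomposable, and let $Y$ be a preprojective indecomposable or a regular module. Then $\Hom(Z,Y)=0$ or $\Ext^1(Z,Y)=0$. Hence $\Hom(Z,Y)\neq0$ iff $\langle\dimv Z,\dimv Y\rangle>0$.

{\rm d)} A module of dimension $\delta$ lies in $\R_k$ iff all its nonzero proper submodules have negative defect. In this case these submodules are preprojective.
\end{lemma}

\section{\bf Facts on GR inclusions}

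\begin{theorem}[Gabriel's main property \cite{Gab}; see also \cite{RiFound}, \cite{Kr}]\label{gabriel}
Let $X,Y_1,\dots,Y_t$ be indecomposable and let $f:X\to Y_1\oplus\dots\oplus Y_t$ be a monomorphism. Then $\mu(X)\leq\max_s\mu(Y_s)$, and in case of equality $f$ splits.
\end{theorem}

The next lemma is due to Ringel (see \cite{RiFound}, \cite{RiHall}). We include its short proof.

\begin{lemma}\label{gr} Let $X$ and $Y$ be indecomposable.

{\rm a)} Let $U_1,\dots,U_t$ be proper submodules of $Y$ and let $f:X\to U_1\oplus\dots\oplus U_t$ be a monomorphism. Then $\mu(X)\leq\nu(Y)$. In case of equality $f$ splits, so $X$ is isomorphic to a direct summand of some $U_s$.

{\rm b)} Suppose that there is a GR inclusion $X\to Y$. Then the non-injective maps form a proper subspace of $\Hom(X,Y)$, and every injective map $X\to Y$ has an indecomposable cokernel.
\end{lemma}

\begin{proof} a) The indecomposable summands of the $U_s$ have measure at most $\nu(Y)$. Apply Theorem \ref{gabriel} and the Krull-Schmidt theorem.

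b) Suppose that $f,g$ are not injective but $f+g$ is. Then $X$ embeds in $\Ima f\oplus\Ima g$. By a), it is a summand of $\Ima f$ or of $\Ima g$, although both are shorter than $X$. This contradiction proves the first claim.

Now view $X$ as a submodule of $Y$ through any injective map. Suppose that $Y/X=U_1/X\oplus U_2/X$ with both summands nonzero. By a) we can write $U_s=X\oplus C_s$. Then $Y=X\oplus C_1\oplus C_2$, a contradiction.
\end{proof}

\section{\bf GR measure of preprojectives and of simple homogeneous regulars}

In this section $Y$ is a preprojective indecomposable or a module in $\R_k$, and $y=\dimv Y$. Thus $y\in\Pi\cup\{\delta\}$, and all proper submodules of $Y$ are preprojective. For $x\in\Pi$ we write $x\prec y$ if $|x|<|y|$ and
$$\langle z,x\rangle>0\ \Longrightarrow\ \langle z,y\rangle>0\qquad\text{for all }z\in\Pi.$$
This relation involves only the quiver.

For $Y\in\R_k$ the following lemma and its proof are Chen's (\cite{ChenComp}, see also \cite[Lemma 5.1]{SS}). For preprojective $Y$ it reflects the known fact that the modules cogenerated by $Y$ form a torsion-free class (cf.\ \cite{AS}).

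\begin{lemma}\label{cogen} Let $x\in\Pi$ with $|x|<|y|$. Then $X=P(x,k)$ embeds in a direct sum of copies of $Y$ iff $x\prec y$.
\end{lemma}

\begin{proof} If $X$ embeds in such a sum, then $\Hom(Z,X)\neq0$ implies $\Hom(Z,Y)\neq0$ for every $Z$. So $x\prec y$ by Lemma \ref{facts} c).

Conversely, let $x\prec y$. Choose a basis $f_1,\dots,f_t$ of $\Hom(X,Y)$ and let $K$ be the intersection of the kernels of the $f_s$. Then $X/K$ embeds in $\bigoplus_s\Ima f_s\subseteq Y^t$. We have $\Ext^1(X/K,Y)=0$. Indeed, for preprojective $Y$ this space is a quotient of $\Ext^1(Y^t,Y)=0$, since $kQ$ is hereditary. For $Y\in\R_k$ each $\Ima f_s$ is a proper submodule of $Y$, so $X/K$ is preprojective and Lemma \ref{facts} b) applies.

Hence every map $K\to Y$ extends to $X$. All maps $X\to Y$ vanish on $K$, so $\Hom(K,Y)=0$. An indecomposable summand $Z$ of $K$ would thus be preprojective with $\Hom(Z,X)\neq0$ and $\Hom(Z,Y)=0$, contrary to $x\prec y$. So $K=0$.
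\end{proof}

Define sets $m(y)$ for $y\in\Pi\cup\{\delta\}$ by recursion on $|y|$:
$$m(y)=\Big(\max_{x\prec y}m(x)\Big)\cup\{|y|\},$$
where the maximum is $\emptyset$ if there is no $x\prec y$.

\begin{theorem}\label{recursion} We have $\mu(Y)=m(y)$. For $x\in\Pi$, a GR inclusion $P(x,k)\to Y$ exists iff $x\prec y$ and $m(y)=m(x)\cup\{|y|\}$.
\end{theorem}

\begin{proof} By Lemma \ref{cogen}, every proper indecomposable submodule of $Y$ is isomorphic to some $P(x,k)$ with $x\prec y$. Conversely, let $x\prec y$. Then $P(x,k)$ embeds in a direct sum of images of maps $P(x,k)\to Y$, and these images are proper submodules because $|x|<|y|$. By Lemma \ref{gr} a) we get $\mu(P(x,k))\leq\nu(Y)$, and in case of equality $P(x,k)$ embeds in $Y$. So $\nu(Y)=\max_{x\prec y}\mu(P(x,k))$, and the maximum is attained exactly when there is a GR inclusion $P(x,k)\to Y$. Both claims now follow by induction on $|y|$.
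\end{proof}

Since $\prec$ and $m$ do not depend on the field or on the choice of a module in $\R_k$, this proves Theorem A.

\section{\bf Reflection functors}

In this section $k=\C$. We recall the standard properties of reflection functors.

\begin{lemma}[\cite{BGP}, \cite{DR}]\label{refl}
{\rm a)} Let $j$ be a source of $Q$ and let $Q'$ be obtained by reversing the arrows at $j$. The functors $S_j^-$ and $S_j^+$ are quasi-inverse linear equivalences between the representations of $Q$ and of $Q'$ having no direct summand $S(j)$. On these subcategories both functors preserve short exact sequences, the defect and the dimension vector $\delta$. In particular they identify the regular modules, and hence the classes $\R_\C$, of the two quivers.

{\rm b)} Every preinjective indecomposable is carried to a simple injective module by a finite sequence of functors $S_j^-$, each taken at a source of the current quiver.
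\end{lemma}

Let $P$ be a preprojective and $I$ a preinjective indecomposable such that $\dimv P+\dimv I=\delta$. For $R\in\R_\C$, call a map $P\to R$ \emph{good} if it is injective with cokernel isomorphic to $I$, and \emph{bad} otherwise. We say that the pair $(P,I)$ is \emph{linear} if, for every $R\in\R_\C$, the bad maps form a proper subspace of $\Hom(P,R)$.

\begin{lemma}\label{reduce} If $(P,I)$ is linear, then for some acyclic orientation of the same graph there is a linear pair $(P',S(i))$, where $i$ is a source and $\delta_i=\partial I$.
\end{lemma}

\begin{proof} Let $j$ be a source with $I\ncong S(j)$. Since $\partial S(j)=\delta_j>0$, neither $P$ nor any $R\in\R_\C$ is isomorphic to $S(j)$. By Lemma \ref{refl} a), the linear isomorphism $\Hom(P,R)\to\Hom(S_j^-P,S_j^-R)$ matches good maps with good maps. Moreover $S_j^-R$ runs through the class $\R_\C$ of $Q'$, up to isomorphism. So $(S_j^-P,S_j^-I)$ is linear, and $\partial S_j^-I=\partial I$. Repeat this along the sequence given by Lemma \ref{refl} b).
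\end{proof}

\section{\bf The defect of GR submodules of a simple homogeneous regular}

\begin{proposition}\label{key} Let $k=\C$ and let $i$ be a source. If $(P,S(i))$ is a linear pair, then $\delta_i=1$.
\end{proposition}

\begin{proof} Suppose that $d=\delta_i\geq2$, and fix a vertex $v$ with $\delta_v=1$. Let $M$ be the submodule of $P$ with $M_i=0$ and $M_j=P_j$ for $j\neq i$. Then $\dim M_v=1$ and
\begin{equation}\label{qM}
{\bf q}(\dimv M)={\bf q}(\delta-de_i)=d^2.
\end{equation}
The algebra $\End(M)$ acts on the space $W=\bigoplus_{\alpha:i\to j}M_j$. We have $\dim W=2d$, since $d-\dim W=\langle e_i,\delta\rangle=-\langle\delta,e_i\rangle=-d$.

For a subspace $U\subseteq W$, let $M[U]$ be the module which agrees with $M$ away from $i$, has $U$ at the vertex $i$, and whose arrows starting at $i$ are the components of the inclusion $U\to W$. Restriction to $M$ identifies
\begin{equation}\label{hom}
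\Hom(M[U],M[U'])=\{a\in\End(M)\mid aU\subseteq U'\}.
\end{equation}
The map $P_i\to W$ is injective, because $S(i)$ is not a submodule of $P$. So $P=M[U]$ for a subspace $U$ of dimension $d-1$. For $w\in W\setminus U$ put $R_w=M[U\oplus\C w]$. This module has dimension $\delta$ and contains $P$ with factor $S(i)$. Let $\Omega$ be the set of all $w\in W\setminus U$ with $R_w\in\R_\C$.

\smallskip
\emph{Step 1. The set $\Omega$ spans $W$.} It suffices to show that $\Omega$ is nonempty and Zariski open. Take any $R\in\R_\C$. There is a good map $P\to R$, and $S(i)$ is not a submodule of $R$. Hence $R\cong R_w$ for some $w$, and $\Omega\neq\emptyset$.

Openness is the usual openness of stability (cf.\ \cite{King}). Identify $(R_w)_i$ with $U\oplus\C$, so that the matrices of $R_w$ depend polynomially on $w$. For a given vector $z$, the $w$ for which $R_w$ has a submodule of dimension $z$ form a closed set, since Grassmannians are projective varieties. By Lemma \ref{facts} d), $\Omega$ is the complement in $W\setminus U$ of finitely many such sets.

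\smallskip
\emph{Step 2. The subspaces $\Hom(P,R_w)$, for $w\in\Omega$, span $\End(M)$.} Consider the linear map
$$\varphi:\End(M)\longrightarrow\Hom_\C(U,W/U),\qquad\varphi(a)(u)=au+U.$$
By \eqref{hom} its kernel is $\End(P)=\C$. By \eqref{qM} its domain has dimension at least $d^2$, while its target has dimension $(d-1)(d+1)=d^2-1$. So $\varphi$ is surjective. By \eqref{hom} again, $\Hom(P,R_w)$ is the full preimage under $\varphi$ of $\Hom_\C(U,\C\bar w)$, where $\bar w=w+U$. By Step 1 the subspaces $\Hom_\C(U,\C\bar w)$ with $w\in\Omega$ span the target, and the claim follows.

\smallskip
\emph{Step 3. Traces.} Let $w\in\Omega$ and $a\in\Hom(P,R_w)\subseteq\End(M)$. The identity of $M$ corresponds to the inclusion $P\to R_w$, which is good. If $\lambda$ is an eigenvalue of $a$ on $\bigoplus_jM_j$, then $a-\lambda\in\Hom(P,R_w)$ is not injective, so it is bad. Bad maps form a subspace, so two distinct eigenvalues would make the inclusion bad. Thus $a$ has only one eigenvalue. It must be the scalar $a_v$ by which $a$ acts on the line $M_v$, and therefore
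\begin{equation}\label{trace}
\tr a=|M|\,a_v.
\end{equation}
Both sides are linear in $a$. By Step 2, \eqref{trace} holds for all $a\in\End(M)$.

However, $M$ is decomposable by \eqref{qM} and Lemma \ref{facts} a). As $\dim M_v=1$, it has a direct summand $N\neq0$ with $N_v=0$. A projection $a$ onto $N$ has $\tr a=|N|>0$ and $a_v=0$, which contradicts \eqref{trace}.
\end{proof}

\begin{proof}[Proof of Theorem B] By Lemma \ref{facts} d) we have $P\cong P(x,k)$ for some $x\in\Pi$. By Theorem A there is a GR inclusion $P(x,\C)\to R'$ for every $R'\in\R_\C$. By Lemma \ref{gr} b), the cokernel of any injective map $P(x,\C)\to R'$ is indecomposable. It has dimension $\delta-x$ and defect $-\partial x>0$, so it is the unique preinjective indecomposable $I$ of this dimension. Thus the bad maps are exactly the non-injective ones, and $(P(x,\C),I)$ is linear by Lemma \ref{gr} b). Lemma \ref{reduce} and Proposition \ref{key} give $\partial I=1$, that is, $\partial P=-1$.

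Over $k$, the factor $R/P$ is indecomposable of defect $1$, hence preinjective. By Lemma \ref{facts}, $P$ and $R/P$ have no self-extensions and $\Hom(R/P,P)=\Ext^1(P,R/P)=0$. Finally,
\begin{align*}
\dim_k\Hom(P,R/P)&=\langle x,\delta-x\rangle=-\partial x-1=0,\\
\dim_k\Ext^1(R/P,P)&=-\langle\delta-x,x\rangle=-\partial x+1=2.\qedhere
\end{align*}
\end{proof}

\begin{remark} The argument is easy to see for $\tilde D_4$ with the central vertex $i$ as source. Here $d=2$, the module $M$ is the sum of the four outer simples, $\End(M)=\C^4=W$, and we may take $U=\C(1,1,1,1)$. The module $R_w$ is simple homogeneous iff the four coordinates of $w$ are distinct. In that case $\Hom(P,R_w)$ is spanned by $1$ and $w$, and $w$ has four distinct eigenvalues. So the bad maps form four lines, which is not a subspace. This agrees with the Ringel-Hall polynomial $q-3=(q+1)-4$ found in \cite{SS}.
\end{remark}

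\end{document}
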